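# Fisher's power law for the size of critical Ising and Potts clusters in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the probability that a critical cluster on $\mathbb Z^2$ has exactly $n$ vertices, for the random-cluster model with $1<q\le4$ and for the spin clusters of the Ising and Potts models. This probability is comparable to $1/n$ times the probability of having at least $n$ vertices, and it varies smoothly with $n$. Fisher's exponent therefore exists whenever the one-arm exponent does. For the Ising model it equals $31/15$ for droplets and $379/187$ for spin clusters. For Ising droplets we also obtain the exact asymptotics $An^{-16/15}$.

## 1. Introduction

In Fisher's droplet picture of a phase transition [13], the number of clusters with exactly $n$ vertices, per lattice site, decays at the critical point like a power $n^{-\tau}$. We study this pointwise law for the planar Ising and Potts models and for both usual notions of cluster. The rigorous theory describes the probability that a cluster has *at least* $n$ vertices, which leaves room for arbitrary irregularities in the individual terms. We exclude them by proving that the Fourier transform of the cluster size decays rapidly at high frequencies.

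### 1.1. Droplets and spin clusters

The critical random-cluster measure on a finite subgraph $G$ of $\mathbb Z^2$ gives a set $\omega$ of open edges a weight proportional to $\sqrt q^{\,|\omega|}q^{k(\omega)}$, where $k(\omega)$ is the number of clusters. We write $\phi^0_G$ and $\phi^1_G$ for free and wired boundary conditions, and refer to [14] for their standard properties. For $1\le q\le4$ they have a common infinite-volume limit $\phi$ [12]. For integer $q$, giving each cluster one of $q$ colours, independently and uniformly, produces the critical Potts model. The Ising model is $q=2$.

Throughout, $\mu$ is one of the following measures.

* **Droplets** [8]: $\mu=\phi$ with $1<q\le4$. A path is open if its edges are open.
* **Spin clusters**: $q\in\{2,3,4\}$, one colour is called red, and $\mu$ is the law of the set of red vertices. A nearest-neighbour path is open if its vertices are red.

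Let $\mathsf C$ be the set of vertices joined to the origin by an open path, and put
$$p_n=\mu(|\mathsf C|=n),\qquad T_n=\mu(|\mathsf C|\ge n).$$
The number of clusters of size $n$ per site is $p_n/n$. Fisher's law thus reads
$$p_n=n^{1-\tau+o(1)}. \tag{1.1}$$
For the Ising model the predicted values are $\tau=31/15$ for droplets and $\tau=379/187$ for spin clusters [20].

### 1.2. Notations

The *cells* are the edges in the first model and the vertices in the second, where "open" means red. A cell lies in a vertex set $B$ if all its vertices do, and lies outside $B$ otherwise. A *cylinder* prescribes the states of finitely many cells. An event is *determined outside $B$* if it is non-empty and depends on finitely many cells, all outside $B$.

We write $|x|$ for the sup norm, $\Lambda_r(x)=\{y:|y-x|\le r\}$ and $\partial\Lambda_r(x)=\{y:|y-x|=r\}$. The centre is omitted when $x=0$. A vertex $v$ has an *arm of length $r$* if $v\leftrightarrow\partial\Lambda_r(v)$. Set
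$$\pi_1(r)=\mu(0\leftrightarrow\partial\Lambda_r),\qquad \pi_1(r,R)=\mu(\Lambda_r\leftrightarrow\partial\Lambda_R),$$
$$s(r)=r^2\pi_1(r),\qquad R_n=\min\{R:s(R)\ge n\}.$$

A *circuit* is a self-avoiding lattice polygon. It *surrounds* the vertices strictly inside it. The event $\mathrm{Circ}_r(x)$ is that an open circuit contained in $\Lambda_{2r}(x)$ surrounds $\Lambda_r(x)$. For a circuit $\gamma$, let $\mu_\gamma=\mu(\,\cdot\mid\gamma\text{ is open})$, and let $X_\gamma$ be the number of vertices surrounded by $\gamma$ and connected to it.

Expectations are written $\mu[Z]$ and $\mu[Z;A]=\mu[Z\mathbf 1_A]$. We put $\Delta f(n)=f(n+1)-f(n)$. Positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on the model and on their indices.

### 1.3. Main results

#### 1.3.1. Pointwise estimates

Our first result holds for all the models above and uses no information on scaling limits.

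**Theorem 1.1 (*Pointwise law and regularity*).** *For all $n\ge1$,*
$$p_n\asymp\frac{T_n}{n}\asymp\frac1{R_n^2}.$$
*Moreover, $|\Delta^kp_n|\le C_k\,n^{-k}p_n$ for every $k\ge1$.*

The following consequence is immediate.

**Corollary 1.2 (*Fisher's exponent*).** *If $\pi_1(R)=R^{-\xi+o(1)}$, then (1.1) holds with $\tau=1+2/(2-\xi)$. If $T_n=n^{-\zeta+o(1)}$, then it holds with $\tau=2+\zeta$.*

| Model | Input | $\tau$ |
|---|---|---|
| Ising droplets | $\pi_1(R)\asymp R^{-1/8}$ [10] | $31/15$ |
| Ising spin clusters | $\xi=5/96$ [17] | $379/187$ |
| Droplets, $q=4$ | $\zeta=1/15$ [7] | $31/15$ |
| Droplets, $q=3$ | $\xi=2/15$ | $29/14$ |
| Spin clusters, $q=3$ | $\xi=7/80$ | $313/153$ |

The last two inputs are the exponents of the corresponding conformal loop ensembles [17, 19]. Their validity on the lattice rests on the convergence of random-cluster interfaces stated in the recent preprint [18], and those two rows are conditional to that extent.

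For droplets, the relation between $T_n$ and $\pi_1$ is one of the scaling relations of Duminil-Copin and Manolescu [11]. We know of no published estimate of the right order for the individual terms $p_n$ in these models. For independent percolation in very high dimension, such an estimate is due to Hara and Slade [16].

The closest earlier work is that of van den Berg and Conijn on independent planar percolation. In [2] they condition on many small circuits to split a cluster into independent pieces, and deduce that large clusters have well separated sizes. In [1] they show that the largest cluster size falls in any macroscopic window with positive probability. We use the decomposition of [2], at a scale chosen according to the frequency, and Section 4.2 contains a counterpart of [1]. Factorising a characteristic function by conditioning is a classical device for Gibbs fields [9]. In our setting independence is unavailable, and the red vertices of a Potts model with $q\ge3$ do not form a Markov field. Proposition 2.2 provides the substitutes.

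#### 1.3.2. Exact asymptotics

**Theorem 1.3.** *If $T_n$ is regularly varying with index $-\zeta$, then for every $k\ge0$*
$$(-1)^k\Delta^kp_n\sim\zeta(\zeta+1)\cdots(\zeta+k)\,n^{-k-1}T_n .$$
*The hypothesis holds for Ising droplets, and in that case there is $A\in(0,\infty)$ such that*
$$p_n\sim A\,n^{-16/15}.$$
*In particular, for Ising droplets $p_n$ is eventually strictly decreasing and strictly convex.*

Weak convergence of the rescaled sizes of Ising droplets was studied by Camia, Conijn and Kiss [4]. We derive the tail asymptotics that we need from the work of Camia and Feng [5]. We do not prove regular variation for the other models.

### 1.4. Organisation of the paper

Section 2 collects the properties of $\mu$ and the resulting volume estimates. Section 3 proves the decay of the Fourier transform. Theorems 1.1 and 1.3 are proved in Sections 4 and 5. Appendix A contains an interpolation lemma for sequences.

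## 2. Crossing and volume estimates

### 2.1. Four properties of the measure

We use the crossing estimates of Duminil-Copin, Sidoravicius and Tassion in the following standard form.

**Theorem 2.1 ([12]).** *For $1\le q\le4$ there is $c>0$ such that, for all $r\ge1$ and $j\in\{1,3\}$,*
$$\phi^0_{\Lambda_{3r}}(\mathrm{Circ}_r)\ge c,\qquad \phi^1_{\Lambda_{4r}}\big(\Lambda_{jr}\not\leftrightarrow\partial\Lambda_{(j+1)r}\big)\ge c.$$

A *crossing* of a vertical strip is a self-avoiding path from its left side to its right side which meets these sides only at its ends. For a crossing $\gamma$, let $D_\gamma$ be the set of cells of the strip on or below $\gamma$. Let $\omega^\gamma$ be the configuration $\omega$ with all cells of $D_\gamma$ opened.

**Proposition 2.2.** *There is $c_0\in(0,1)$ such that the following hold.*

* **(P1)** *Every cylinder $E$ has positive probability, and $\mu(\cdot\mid E)$ satisfies the FKG inequality.*
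* **(P2)** *For every circuit $\gamma$, the cells inside and outside $\gamma$ are independent under $\mu_\gamma$.*
* **(P3)** *If $E$ is determined outside $\Lambda_{4r}(x)$, then*
$$\mu(\mathrm{Circ}_r(x)\mid E)\ge c_0,\qquad \mu\big(\Lambda_r(x)\not\leftrightarrow\partial\Lambda_{2r}(x)\mid E\big)\ge c_0.$$
* **(P4)** *Let $\gamma$ be a crossing of a vertical strip whose interior contains $\Lambda_{4r}(x)$. Let $E$ be a cylinder which makes $\gamma$ open and prescribes only cells in $D_\gamma$ or outside $\Lambda_{4r}(x)$. Then*
$$\mu\big(\omega^\gamma\in\mathrm{Circ}_r(x)\mid E\big)\ge c_0.$$

*Proof.* Take $x=0$ and write $B=\Lambda_{4r}$.

• *Droplets.* Properties (P1) and (P2) are standard, and (P3) follows from Theorem 2.1 by comparison of boundary conditions.

For (P4), let $U$ be the set of edges of $B$ not in $D_\gamma$. Given all other edges, with $\gamma$ open, the boundary condition on $U$ wires the vertices of $\gamma$ together. Under $\phi_B^0$, the edges of $B\cap D_\gamma$ induce on $U$ a boundary condition which wires only vertices of $\gamma$. Hence $\mu(\cdot\mid E)$ dominates $\phi^0_B$ on $U$. The event in (P4) is increasing, depends only on $U$, and contains $\mathrm{Circ}_r$. Theorem 2.1 applies.

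• *Spin clusters.* Property (P2) is the Markov property of the Potts model. Property (P1) is known [6, 15], and we recall why. On a finite graph, let $e(S)$ count the edges inside a vertex set $S$. Let $A_S$ be the event that all edges touching $S$ are closed. The probability that the red set equals $S$ is proportional to
$$(1+\sqrt q)^{e(S)}\,(q-1)^{-|S|}\,\psi(A_S),$$
where $\psi$ is the free random-cluster measure with weight $\sqrt q$ per open edge and $q-1\ge1$ per cluster. The function $e$ is supermodular. The FKG inequality for $\psi(\cdot\mid A_{S\cap S'})$ gives
$$\psi(A_{S\cup S'})\psi(A_{S\cap S'})\ge\psi(A_S)\psi(A_{S'}).$$
So the red set satisfies the FKG lattice condition. With finite energy, this gives (P1) in the infinite-volume limit.

Next, prescribe arbitrary colours on $\partial B$, and the colour red on an arbitrary further subset of $B$. We claim that the resulting Potts measure gives $\mathrm{Circ}_r$ probability at least $c^2/q$, with $c$ from Theorem 2.1.

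In the Edwards–Sokal coupling, the edges follow the random-cluster measure in which all prescribed vertices are wired, conditioned not to connect different prescribed colours. Let $K$ be the union of the edge clusters of the prescribed red vertices. Let $K'$ be the union of those of the other prescribed vertices.

Given $K$, the remaining edges follow a random-cluster measure wired only on a subset of $\partial B$ and conditioned on a decreasing event. This measure is dominated by $\phi_B^1$, so $K'$ misses $\Lambda_{3r}$ with probability at least $c$. Now condition instead on such a $K'$. The edges off $K'$ follow an unconditioned random-cluster measure, which dominates $\phi^0_{\Lambda_{3r}}$ on $\Lambda_{3r}$. With probability at least $c$ they contain a circuit in $\Lambda_{2r}$ surrounding $\Lambda_r$. That circuit is red with probability at least $1/q$, which proves the claim.

The claim gives the first half of (P3), and the same claim for another colour gives the second half. For (P4), condition on all spins except those in $B\setminus(\partial B\cup D_\gamma)$. The neighbours of these vertices in $D_\gamma$ lie on $\gamma$ and are red. Their law is therefore unchanged if all of $D_\gamma\cap B$ is made red, and the claim applies again. ∎

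Sections 2.2 to 4 use only (P1)–(P4) and the invariance of $\mu$ under lattice symmetries, together with two geometric facts.

First, on $\mathrm{Circ}_r(x)$ there is an outermost circuit $\Gamma$ realising the event, and $\{\Gamma=\gamma\}$ depends only on cells on or outside $\gamma$. By (P2), given $\Gamma$ and the cells outside it, the inside has law $\mu_\Gamma$.

Second, suppose that $x$ and $y$ differ by $r$ in one coordinate and agree in the other. Circuits realising $\mathrm{Circ}_r(x)$ and $\mathrm{Circ}_r(y)$ then intersect, because both surround $x$ and neither can surround the other. Thus the circuits attached to a connected subset of a grid of mesh $r$ have a connected union.

### 2.2. Arms and volumes

**Lemma 2.3.** *There is $\theta\in(\frac12,1)$ such that, for $1\le r\le R$,*
$$\pi_1(r,R)\ge c\Big(\frac rR\Big)^{\theta},\qquad c\Big(\frac rR\Big)^{\theta}\le\frac{\pi_1(R)}{\pi_1(r)}\le C\Big(\frac rR\Big)^{1-\theta}. \tag{2.1}$$
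*If $E$ is determined outside $\Lambda_r$, then*
$$\mu(0\leftrightarrow\partial\Lambda_r\mid E)\le C\pi_1(r). \tag{2.2}$$

*Proof.* Apply (P3) at the scales $8^ir$, from the outside inwards. For some $\theta\in(\frac12,1)$ this gives
$$\pi_1(r,R)+\mu\big(\mathrm{Circ}_\rho\text{ fails for all }r\le\rho\le R/2\big)\le C(r/R)^{1-\theta}. \tag{2.3}$$

With probability at least $c_0^2$, the event $\mathrm{Circ}_R$ occurs and $\Lambda_{8R}\not\leftrightarrow\partial\Lambda_{16R}$. On this event let $v$ be the rightmost vertex of the horizontal axis in the cluster of the circuit. It lies in $\Lambda_r(x)$ for one of at most $17R/r$ points $x\in r\mathbb Z\times\{0\}$, and $\Lambda_r(x)\leftrightarrow\partial\Lambda_R(x)$. No event $\mathrm{Circ}_\rho(x)$ with $r\le\rho\le R/2$ occurs, since its circuit would belong to the cluster and meet the axis to the right of $v$. By FKG and (2.3),
$$c_0^2\le C\,\frac Rr\,\pi_1(r,R)\Big(\frac rR\Big)^{1-\theta}.$$
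This is the first bound in (2.1).

We may assume $r\ge2$. Put $r'=\lfloor r/2\rfloor$. Gluing two arms with a circuit gives $\pi_1(R)\ge c_0\pi_1(r)\pi_1(r',R)$, and hence the lower bound on $\pi_1(R)/\pi_1(r)$.

For (2.2) we may take $E$ to be a cylinder. If $\gamma\subset\Lambda_{2r'}$ surrounds $\Lambda_{r'}$, then (P1) and (P2) give
$$\mu(0\leftrightarrow\partial\Lambda_r\mid E)\le\mu(0\leftrightarrow\gamma\mid E,\ \gamma\text{ open})=\mu_\gamma(0\leftrightarrow\gamma).$$
Averaging over the outermost circuit realising $\mathrm{Circ}_{r'}$, we obtain
$$c_0\,\mu(0\leftrightarrow\partial\Lambda_r\mid E)\le\pi_1(r')\le C\pi_1(r).$$
Finally, for $R\ge2r$, (2.2) gives $\pi_1(R)\le C\pi_1(r)\pi_1(2r,R)$. With (2.3), this completes (2.1). ∎

In particular all clusters are almost surely finite, and
$$c(R/r)^{2-\theta}\le s(R)/s(r)\le(R/r)^2\qquad(r\le R). \tag{2.4}$$
It follows that $s(R_n)\asymp n$, and that $s(R)\asymp n$ implies $R\asymp R_n$.

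Let $V_R$ be the number of vertices of $\Lambda_{8R}$ having an arm of length $R$. The next lemma is a version of the classical moment bounds for percolation; see [3].

**Lemma 2.4.** *Let $v_1,\dots,v_k$ be distinct, and put $d_i=\min(R,\min_{j\ne i}|v_i-v_j|)$. If $E$ is determined outside $\bigcup_i\Lambda_R(v_i)$, then*
$$\mu(\text{each }v_i\text{ has an arm of length }d_i\mid E)\le(C\pi_1(R))^k\sum_{\mathcal T}\prod_{\{i,j\}\in\mathcal T}\Big(1+\frac R{|v_i-v_j|}\Big)^{2\theta}, \tag{2.5}$$
*where $\mathcal T$ runs over the forests on $\{1,\dots,k\}$. Consequently, if $E$ is determined outside $\Lambda_{9R}$,*
$$\mu[V_R^k\mid E]\le C_k\,s(R)^k. \tag{2.6}$$

*Proof.* The boxes of radius $\lceil d_i/2\rceil-1$ around the $v_i$ are disjoint. Applying (2.2) to them in turn, and then (2.1), bounds the probability by $(C\pi_1(R))^k\prod_i(R/d_i)^\theta$. Link each point to its nearest neighbour, breaking ties by a fixed order on pairs. The links form a forest, and each is chosen by at most two points. This gives (2.5).

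Since $2\theta<2$, we have $\sum_{0<|y|\le16R}(1+R/|y|)^{2\theta}\le CR^2$. Summing (2.5) over the leaves of each forest in succession bounds the $k$-th factorial moment of $V_R$ by $C_ks(R)^k$. As $s(R)\ge c$, (2.6) follows. ∎

## 3. Decay of the Fourier transform

A frequency which is high for a cluster of radius $R$ is low for the inside of a sufficiently small circuit. We show that each such circuit reduces the Fourier transform by a fixed factor, and then that every long cluster contains many of them.

### 3.1. The contribution of one circuit

**Lemma 3.1 (*Low frequency estimate*).** *There are $c,C>0$ with the following property. For every $0<|t|\le\pi$ there is an integer $r$ with $|t|s(r)\le C$ such that*
$$\big|\mu_\gamma[e^{itX_\gamma}]\big|\le1-c$$
*for every circuit $\gamma\subset\Lambda_{2r}$ surrounding $\Lambda_r$.*

*Proof.* Let $r\ge9$, $\rho=\lfloor r/9\rfloor$, and let $\gamma$ be such a circuit. Work under $\mu_\gamma$. Let $\mathcal F$ be generated by the cells inside $\gamma$ and outside $\Lambda_{4\rho}$. Let $Y$ and $Y_0$ count the vertices of $\Lambda_{8\rho}$ and of $\Lambda_\rho$, respectively, that are connected to $\gamma$.

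On the $\mathcal F$-measurable event $G=\mathrm{Circ}_{4\rho}$, the variable $X_\gamma-Y$ is determined by $\mathcal F$. Indeed, a path from outside $\Lambda_{8\rho}$ to $\gamma$ which enters $\Lambda_{4\rho}$ can be rerouted along the circuit. Let $Y'$ be a conditionally independent copy of $Y$ given $\mathcal F$, and put $Z=|Y-Y'|\mathbf 1_G$. Using $1-|z|\ge\frac12(1-|z|^2)$ for the conditional characteristic function, we get
$$1-\big|\mu_\gamma[e^{itX_\gamma}]\big|\ge\tfrac12\,\mathbb E[1-\cos tZ]. \tag{3.1}$$

Since $Y\le V_\rho$, (2.6) gives $\mathbb E Z^2\le Cs(r)^2$. For a lower bound, let $H=\{\Lambda_\rho\leftrightarrow\partial\Lambda_{2\rho}\}$. The variable $Y-Y_0$ is increasing, and $Y_0$ vanishes off $H$. By (P1) and (P3),
$$\mathbb E\big[|Y-Y'|\mid\mathcal F\big]\ge\operatorname{Cov}(Y,\mathbf 1_H\mid\mathcal F)\ge\operatorname{Cov}(Y_0,\mathbf 1_H\mid\mathcal F)\ge c_0\,\mu_\gamma[Y_0\mid\mathcal F].$$
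A vertex of $\Lambda_\rho$ with an arm of length $3r$ is connected to $\gamma$. By FKG,
$$\mathbb EZ\ge c_0\,\mu_\gamma[Y_0;G]\ge c_0^2\,|\Lambda_\rho|\,\pi_1(3r)\ge c\,s(r).$$

The two moment bounds give a constant $M$ with $\mathbb E[Z;Z\le Ms(r)]\ge cs(r)$. Hence $\mathbb E[Z^2;Z\le Ms(r)]\ge cs(r)^2$. By (3.1),
$$\big|\mu_\gamma[e^{itX_\gamma}]\big|\le1-c\,t^2s(r)^2\qquad\text{whenever }|t|s(r)\le1/M.$$
If $|t|s(9)\le1/M$, choose the largest $r\ge9$ with $|t|s(r)\le1/M$. Then $|t|s(r)\ge1/(4M)$ by (2.4), and we are done.

Otherwise take $r=9$, so that there are finitely many circuits $\gamma$. Compare the configuration in which all inner cells are open with the one in which only the origin is cut off. They give consecutive values of $X_\gamma$, and both have positive probability. Thus $|\mu_\gamma[e^{itX_\gamma}]|<1$ for $0<|t|\le\pi$, and compactness finishes the proof. ∎

### 3.2. Long clusters contain many circuits

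Let $1\le r\le R/100$. Let $\mathcal X$ be the set of $x\in11r\mathbb Z^2$ with $\Lambda_{2r}(x)\subset\Lambda_{3R-1}\setminus\Lambda_R$. These boxes are disjoint. For $x\in\mathcal X$, let $\Gamma_x$ be the outermost circuit realising $\mathrm{Circ}_r(x)$, when it exists.

**Lemma 3.2.** *Let $E$ be a non-empty event depending on finitely many cells, each in $\Lambda_R$ or outside $\Lambda_{3R}$. Given $E$, with probability at least $1-Ce^{-cR/r}$, every open path from $\Lambda_R$ to $\partial\Lambda_{2R}$ is connected within $\Lambda_{3R}$ to at least $cR/r$ of the circuits $\Gamma_x$.*

*Proof.* Up to a rotation, such a path contains a left-right crossing of $Q=[R,2R]\times[-2R,2R]$. It suffices to treat these crossings.

Call two open crossings of $Q$ equivalent if they are connected in $Q^+=[R,2R]\times[-3R,3R]$. Each class has a lowest element. List these elements from the bottom as $\gamma_1,\gamma_2,\dots$.

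The event $\{\gamma_k=\gamma\}$ says that $\gamma$ is open, that no other open crossing on or below $\gamma$ is connected to it, and that exactly $k-1$ classes lie strictly below it. It therefore depends only on the cells of $D_\gamma\cap Q^+$. We condition on a state of these cells for which $\gamma_k=\gamma$, and on a state of the cells defining $E$.

We shall use the following observation twice. If a vertex strictly above $\gamma$ is joined to $\gamma$ in $\omega^\gamma$ within $Q^+$, then it is joined to $\gamma$ in $\omega$. To see this, stop the path at its first visit to $\gamma$.

• *There are few classes.* Let $\ell=\lfloor R/10\rfloor$, and consider the at most $50$ points $y=(\lfloor3R/2\rfloor,i\ell)$ with $|i\ell|\le2R$. By (P4) and (P1), with conditional probability at least $c_0^{50}$, all the events $\mathrm{Circ}_\ell(y)$ occur in $\omega^\gamma$. The union of their circuits is connected and meets every crossing of $Q$. By the observation, $\gamma_{k+1}$ then does not exist. Consequently
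$$\mu(\gamma_k\text{ exists}\mid E)\le(1-c_0^{50})^{k-1}. \tag{3.2}$$

• *Each class meets many circuits.* There are at least $R/(20r)$ values $a\in11r\mathbb Z$ with $[a-5r,a+5r]\subset(R,2R)$. The corresponding columns $[a-5r,a+5r]\times[-3R,3R]$ are disjoint.

Fix $a$. Let $b$ be the largest integer such that $\Lambda_{2r}((a,b))$ meets $\gamma$. Let $x$ be the lowest point of $\{a\}\times11r\mathbb Z$ strictly above $(a,b)$. Then $x\in\mathcal X$, and $\Lambda_{2r}(x)$ lies strictly above $\gamma$. There is also $y\in r\mathbb Z^2$ such that $\Lambda_r(y)$ meets $\gamma$, with $|y_1-a|\le r$ and $|y_2-x_2|\le12r$.

Join $x$ to $y$ by a shortest path in $r\mathbb Z^2$. It has at most $14$ points $z$, and the boxes $\Lambda_{4r}(z)$ lie in the column. Call the column *successful* if all the events $\mathrm{Circ}_r(z)$ occur in $\omega^\gamma$. In that case the circuit around $x$ is open in $\omega$, and by the observation it is connected to $\gamma$. Hence so is $\Gamma_x$.

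By (P4) and (P1), a column is successful with conditional probability at least $c_0^{14}$, whatever the states of the cells in the other columns. The number of successful columns thus dominates a binomial variable. For small $c$, it is less than $cR/r$ with probability at most $e^{-cR/r}$. Summing over $k$ with (3.2) proves the lemma. ∎

### 3.3. The estimate at all frequencies

**Proposition 3.3.** *For $R\ge1$, $|t|\le\pi$ and every circuit $\gamma$ surrounding $\Lambda_{3R}$,*
$$\big|\mu[e^{it|\mathsf C|};\,0\leftrightarrow\partial\Lambda_{3R}]\big|\le C\pi_1(R)\,e^{-c\sqrt{|t|s(R)}}, \tag{3.3}$$
$$\big|\mu_\gamma[e^{itX_\gamma};\,\Lambda_R\leftrightarrow\gamma]\big|\le C\,e^{-c\sqrt{|t|s(R)}}. \tag{3.4}$$

*Proof.* Let $t\ne0$ and take $r$ from Lemma 3.1. If $r>R/100$, then $|t|s(R)\le C$ and both bounds are trivial. Otherwise (2.4) gives $R/r\ge c\sqrt{|t|s(R)}$.

Let $\mathcal F$ be generated by the circuits $\Gamma_x$, $x\in\mathcal X$, and by all cells not strictly inside them. Connections between vertices not surrounded by any $\Gamma_x$ are $\mathcal F$-measurable. In particular this holds for the event $\{0\leftrightarrow\partial\Lambda_{3R}\}$ and for the set $J=\{x:\Gamma_x\subset\mathsf C\}$. The variable
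$$|\mathsf C|-\sum_{x\in J}X_{\Gamma_x}$$
is also $\mathcal F$-measurable.

By (P2), given $\mathcal F$, the interiors of the circuits are independent, with laws $\mu_{\Gamma_x}$. Lemma 3.1 therefore bounds the left side of (3.3) by
$$\mu\big[(1-c)^{|J|};\,0\leftrightarrow\partial\Lambda_{3R}\big].$$
Lemma 3.2, with $E=\{0\leftrightarrow\partial\Lambda_R\}$, bounds this by $C\pi_1(R)e^{-cR/r}$.

For (3.4), repeat the argument with $E=\{\gamma\text{ is open}\}$ and $J=\{x:\Gamma_x\leftrightarrow\gamma\}$. ∎

## 4. Pointwise estimates – Proof of Theorem 1.1

### 4.1. Upper bounds

**Proposition 4.1.** *For all $k\ge0$ and $n\ge1$,*
$$|\Delta^kp_n|\le C_k\,n^{-k}R_n^{-2},\qquad T_n\le CnR_n^{-2}.$$

*Proof.* Put $g_R(m)=\mu(|\mathsf C|=m,\ 0\leftrightarrow\partial\Lambda_{3R})$ and $h_R=g_R-g_{2R}\ge0$. Fourier inversion and (3.3) give
$$\sup_m|\Delta^kg_R(m)|+\sup_m|\Delta^kh_R(m)|\le C_k\,\pi_1(R)\,s(R)^{-k-1}. \tag{4.1}$$

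Suppose that $v\in\Lambda_R$ has an arm of length $3R$ but none of length $6R$. Then every vertex of its cluster is counted by $V_R$. Translation invariance and (2.6) give, for every $j$,
$$\sum_{m\ge n}h_R(m)\le\frac{\mu[V_R;\,V_R\ge n]}{|\Lambda_R|}\le C_j\,\pi_1(R)\Big(\frac{s(R)}n\Big)^j. \tag{4.2}$$
By Lemma A.1 with $j=k+2$,
$$|\Delta^kh_R(n)|\le C_k\,\pi_1(R)\,s(R)\,n^{-k-2}. \tag{4.3}$$

It suffices to consider $n>|\Lambda_2|$, for which $p_n=g_1(n)$. Take $R=2^I\asymp R_n$, so that
$$p_n=g_R(n)+\sum_{i<I}h_{2^i}(n).$$
Since $\pi_1(r)s(r)=(r\pi_1(r))^2$ and $\theta<1$, (2.1) gives
$$\sum_{i<I}\pi_1(2^i)s(2^i)\le C\pi_1(R)s(R)\le Cn\,\pi_1(R).$$
Now (4.1) and (4.3) yield $|\Delta^kp_n|\le C_kn^{-k-1}\pi_1(R)$. Similarly, (4.2) with $j=1$ yields $T_n\le C\pi_1(R)$. Finally, $\pi_1(R)\asymp nR_n^{-2}$. ∎

### 4.2. Lower bound

We must produce a cluster of any prescribed size. The volume inside one large circuit takes each value in some interval with probability of order $1/n$. We then adjust the volume outside that circuit to within the length of this interval.

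**Proposition 4.2.** *For all $n\ge1$, $p_n\ge cR_n^{-2}$.*

*Proof.* By (P1) we may assume that $n$ is large. Let $R=L\rho$, where $L\ge7$ and $\rho$ are integers to be chosen, and write $s=s(R)$. We may assume $s\ge1$. In Steps 1 to 3 the constants do not depend on $L$ or $\rho$.

Let $\Gamma$ be the outermost circuit realising $\mathrm{Circ}_{3R}$. Let $Y$ be the number of vertices on or outside $\Gamma$ that are connected to it. The cluster of $\Gamma$ has $X_\Gamma+Y$ vertices.

*Step 1: the inner volume.* Given $K$, call a possible value $\gamma$ of $\Gamma$ *tame* if $\mu_\gamma[X_\gamma]\le Ks$. Put
$$u_\gamma(m)=\mu_\gamma(X_\gamma=m,\ \Lambda_R\leftrightarrow\gamma).$$
By FKG its total mass is at least $\pi_1(R,6R)\ge c$. By (3.4), $|\Delta u_\gamma|\le Cs^{-2}$.

If $\gamma$ is tame, Markov's inequality shows that $u_\gamma$ has mass at least $c/2$ on $[0,K's]$, where $K'$ depends only on $K$. Let $m_\gamma$ maximise $u_\gamma$ on this interval. There is then $\eta=\eta(K)\in(0,1)$ such that
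$$\mu_\gamma(X_\gamma=m)\ge\eta/s\qquad\text{whenever }|m-m_\gamma|\le\eta s. \tag{4.4}$$

*Step 2: a net of small circuits.* For $10L\le j\le20L$, let $N_j$ be the event that $\mathrm{Circ}_\rho(x)$ occurs for all $x\in\rho\mathbb Z^2$ with $10R\le|x|\le j\rho$. Let $F$ be the increasing event that $\Gamma$ exists and is connected to $\partial\Lambda_{10R}$. Define:

* $W_j$, the number of vertices on or outside $\Gamma$ connected to $\Gamma$ within $\Lambda_{(j+2)\rho}$;
* $S_j$, the number of $v$ with $j\rho<|v|\le(j+7)\rho$ having an arm of length $\rho$;
* $W$, the number of $v\in\Lambda_{10R}$ connected to $\partial\Lambda_{10R}$;
* $U$, the number of $v$ with $11R\le|v|\le19R$ having an arm of length $3\rho$.

On $F\cap N_j$ the small circuits form a connected net, joined to $\Gamma$ within $\Lambda_{(j+2)\rho}$. Every path from $\Lambda_{j\rho}$ to $\partial\Lambda_{(j+2)\rho}$ meets this net. Therefore $W_j$ counts every vertex of $\Lambda_{j\rho}$ that is counted by $Y$. On $F\cap N_{20L}$, every vertex counted by $U$ is connected to the net. On that event we thus have
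$$W_{10L}\le W+S_{10L},\qquad 0\le W_{j+1}-W_j\le S_j,\qquad W_{20L}\ge U. \tag{4.5}$$

*Step 3: estimates given the net.* Let $\nu=\mu(\cdot\mid N_{20L})$. Suppose that a box $B$ meets $J$ of the boxes $\Lambda_{2\rho}(x)$ used in $N_{20L}$. Let $N'$ be $N_{20L}$ with those $J$ requirements removed. It is determined outside $B$, and FKG gives $\mu(N_{20L})\ge c_0^J\mu(N')$. Hence
$$\nu[Z]\le c_0^{-J}\mu[Z\mid N']\qquad(Z\ge0).$$
So (2.2) and (2.6) remain valid under $\nu$ for boxes with bounded $J$.

This applies to $\Lambda_{\lfloor d/2\rfloor}(v)$ when $v\in\Lambda_{10R}$ is at distance $d$ from $\partial\Lambda_{10R}$, since $J=0$ if $d>4\rho$. With (2.1), we obtain
$$\nu[W]\le CR\Big(1+\sum_{d=1}^{10R}\pi_1(d)\Big)\le Cs.$$
Given $\Gamma$, the events $F$ and $N_{20L}$ do not depend on the cells inside $\Gamma$. Therefore
$$\nu\big[\mu_\Gamma[X_\Gamma];F\big]=\nu[X_\Gamma;F]\le\nu[W]\le Cs. \tag{4.6}$$

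Each $S_j$ is at most a sum of $CL$ translates of $V_\rho$. By Minkowski's inequality and (2.4), $\nu[S_j^k]\le C_k(L^{\theta-1}s)^k$. Taking $k\ge2/(1-\theta)$ gives
$$\nu\big(\max_jS_j>\eta s\big)\le C_\eta/L. \tag{4.7}$$

Likewise $U$ is at most a sum of $CL^2$ translates of $V_\rho$, so $\mu[U^2]\le C(R^2\pi_1(\rho))^2$. Also $\mu[U]\ge cR^2\pi_1(\rho)$, and $R^2\pi_1(\rho)\ge cL^{1-\theta}s$. Moreover $\mu(F)\ge c_0\pi_1(3R,10R)\ge c$. The Paley–Zygmund and FKG inequalities give $c_1>0$ with
$$\nu\big(F,\ U\ge c_1L^{1-\theta}s\big)\ge c_1. \tag{4.8}$$

*Step 4: choice of constants.* By (4.6), we can fix $K$ such that
$$\nu(W>Ks)+\nu(F,\ \Gamma\text{ is not tame})\le c_1/4.$$
This fixes $K'$ and $\eta$. Put $M=K+K'+1$. Fix $L$ so that the right side of (4.7) is at most $c_1/4$ and $c_1L^{1-\theta}>4M$. For large $n$, (2.4) allows us to choose $\rho$ with $Ms\le n\le4Ms$. Then $R\asymp R_n$. From now on constants may depend on $L$.

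By (4.8), with $\nu$-probability at least $c_1/2$, the event $F$ occurs, $\Gamma$ is tame, $W\le Ks$, $U>n$, and all $S_j\le\eta s$. In that case (4.5) shows that $W_j$ starts at or below $n-m_\Gamma$, ends above it, and has increments at most $\eta s$. So one of the events
$$G_j=F\cap N_j\cap\{\Gamma\text{ is tame}\}\cap\{0\le n-m_\Gamma-W_j\le\eta s\}$$
occurs. Since $\mu(N_{20L})\ge c_0^{CL^2}$, there is a deterministic $j$ with
$$\mu(G_j,\ S_j\le\eta s)\ge c.$$

*Step 5: closing the cluster.* Let $B_j$ be the event that $\Lambda_\rho(x)\not\leftrightarrow\partial\Lambda_{2\rho}(x)$ for all $x\in\rho\mathbb Z^2$ with $|x|=(j+7)\rho$. Condition on the cells of $\Lambda_{(j+2)\rho}$, which determine $G_j$. The events $B_j$ and $\{S_j\le\eta s\}$ are decreasing, so (P1) and (P3) give
$$\mu(G_j,\ S_j\le\eta s,\ B_j)\ge c_0^{CL}\,\mu(G_j,\ S_j\le\eta s)\ge c.$$
On this event the cluster of $\Gamma$ lies in $\Lambda_{(j+7)\rho}\subset\Lambda_{21R}$, and $W_j\le Y\le W_j+S_j$ by Step 2.

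Hence, with probability at least $c$, the circuit $\Gamma$ exists and is tame, its cluster lies in $\Lambda_{21R}$, and $|n-Y-m_\Gamma|\le\eta s$. This last event is determined by $\Gamma$ and the cells outside it. Given these, (4.4) shows that $X_\Gamma=n-Y$ with probability at least $\eta/s$.

Thus $\Lambda_{21R}$ contains a cluster of exactly $n$ vertices with probability at least $c/n$. Counting its vertices and using translation invariance, we get $|\Lambda_{21R}|\,p_n\ge c$. ∎

*Proof of Theorem 1.1.* Propositions 4.1 and 4.2 give $p_n\asymp R_n^{-2}$, the bounds on $\Delta^kp_n$, and $T_n\le CnR_n^{-2}$. Summing Proposition 4.2 over $[n,2n]$ gives $T_n\ge cnR_n^{-2}$. ∎

## 5. Exact asymptotics – Proof of Theorem 1.3

For Ising droplets we use $\pi_1(R)\asymp R^{-1/8}$ and the whole-plane case of a theorem of Camia and Feng.

**Theorem 5.1 ([5, Theorem 1.1]).** *Let $q=2$, $k\ge1$, and let $z_0,\dots,z_k\in\mathbb R^2$ be distinct. If $v_i^R/R\to z_i$ as $R\to\infty$, then*
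$$R^{(k+1)/8}\,\phi\big(v^R_0,\dots,v^R_k\text{ lie in one cluster}\big)$$
*converges to a finite limit depending only on $z_0,\dots,z_k$.*

**Lemma 5.2.** *For Ising droplets, $n^{1/15}T_n$ converges to a limit in $(0,\infty)$.*

*Proof.* Fix an integer $M$ and put $Y_R=R^{-15/8}|\mathsf C\cap\Lambda_{MR}|$. For $k\ge1$,
$$R^{1/8}\mu[Y_R^k]=R^{-2k}\sum_{v_1,\dots,v_k\in\Lambda_{MR}}R^{(k+1)/8}\,\mu(v_1,\dots,v_k\in\mathsf C).$$
The terms with $0,v_1,\dots,v_k$ distinct form the integral of a step function of $(z_1,\dots,z_k)$, where $v_i=\lfloor Rz_i\rfloor$. By Theorem 5.1, this function converges almost everywhere. By (2.5), with $z_0=0$, it is dominated by
$$C^{k+1}\sum_{\mathcal T}\prod_{\{i,j\}\in\mathcal T}\Big(1+\frac2{|z_i-z_j|}\Big)^{2\theta}.$$
There are at most $(k+2)^k$ forests on $k+1$ points, and $2\theta<2$. The integral of this bound over $|z_i|\le M+1$ is therefore at most $(C_Mk)^k$. Terms with coinciding points reduce to sums of lower order with an extra factor $R^{-15/8}$ for each coincidence, so they tend to zero.

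All moments of the finite measures $R^{1/8}\,y\,\mu(Y_R\in dy)$ thus converge, and the limits satisfy Carleman's condition. These measures therefore converge weakly. It follows that $R^{1/8}\mu(Y_R\ge y)$ converges for all but countably many $y>0$.

Choose $y$ for which this holds for every $M$. We have
$$0\le R^{1/8}\Big(\mu\big(|\mathsf C|\ge yR^{15/8}\big)-\mu(Y_R\ge y)\Big)\le R^{1/8}\pi_1(MR)\le CM^{-1/8}.$$
Letting $M\to\infty$ shows that $R^{1/8}\mu(|\mathsf C|\ge yR^{15/8})$ converges. Since $T_n$ is monotone, $n^{1/15}T_n$ converges. The limit is positive and finite by Theorem 1.1, because $R_n\asymp n^{8/15}$. ∎

*Proof of Theorem 1.3.* Since $\Delta T_n=-p_n$, Theorem 1.1 gives $|\Delta^kT_n|\le C_kn^{-k}T_n$ for all $k$. Suppose that $n^k\Delta^kT_n/T_n\to b_k$, which holds for $k=0$ with $b_0=1$.

Apply (A.1) below to $f=\Delta^{k+1}T$ with $\ell=\lceil\varepsilon n\rceil$. The sum telescopes, and regular variation gives
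$$\limsup_{n\to\infty}\left|\frac{n^{k+1}\Delta^{k+1}T_n}{T_n}-b_k\,\frac{(1+\varepsilon)^{-\zeta-k}-1}{\varepsilon}\right|\le C_k\,\varepsilon.$$
Letting $\varepsilon\to0$, we obtain convergence at order $k+1$, with $b_{k+1}=-(\zeta+k)b_k$. In particular $\zeta=\lim np_n/T_n$, which is positive by Theorem 1.1. This proves the first assertion.

For Ising droplets, Lemma 5.2 gives $\zeta=1/15$ and $A=\frac1{15}\lim n^{1/15}T_n$. The cases $k=1,2$ give eventual monotonicity and convexity. ∎

## Appendix A. An interpolation lemma for sequences

For any sequence $f$ and integer $\ell\ge1$,
$$\Big|f(n)-\frac1\ell\sum_{m=n}^{n+\ell-1}f(m)\Big|\le(\ell-1)\sup_{m\ge n}|\Delta f(m)|. \tag{A.1}$$

**Lemma A.1.** *Let $h\ge0$ and $a,\sigma>0$. Suppose that, for all $j\ge0$ and $n\ge1$,*
$$|\Delta^jh(n)|\le C_j\,a\,\sigma^{-j-1},\qquad\sum_{m\ge n}h(m)\le C_j\,a\,(\sigma/n)^j.$$
*Then, for all $j,k\ge0$ and $n\ge1$,*
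$$|\Delta^kh(n)|\le C_{j,k}\,a\,\sigma^{-k-1}(\sigma/n)^j,$$
*where $C_{j,k}$ depends only on $j$, $k$ and the constants in the hypothesis.*

*Proof.* We use induction on $k$, for all $j$ at once. Put $\varepsilon=(\sigma/n)^j$, and apply (A.1) to $f=\Delta^kh$ with $\ell=\lceil\varepsilon\sigma\rceil$. The right side of (A.1) is at most $Ca\varepsilon\sigma^{-k-1}$.

The sum in (A.1) has modulus at most $Ca\sigma^{-k}\varepsilon^2$. For $k=0$ this is the hypothesis with exponent $2j$. For $k\ge1$ the sum equals $\Delta^{k-1}h(n+\ell)-\Delta^{k-1}h(n)$, and the induction hypothesis with exponent $2j$ applies. Dividing by $\ell\ge\varepsilon\sigma$ completes the proof. ∎
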